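\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ghd}{\mathrm{GHD}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}

\title{On generalized Howell designs of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many mutually orthogonal resolutions a design can have. A {\em Howell design of dimension $d$}, side $s$ and order $2n$ is a set of $d$ mutually orthogonal one-factorizations of an $s$-regular graph on $2n$ vertices. Let $\nu(s,2n)$ be the largest possible $d$. Counting gives $\nu(s,2n)\leq s-1$, and a long-standing conjecture asserts that $\nu(s,2n)\leq n-1$.

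We disprove this conjecture. We show that $\nu(2^h,3\cdot 2^{h-1})=2^h-2$ for all $h\geq 2$, so that $\nu(8,12)=6$, and that the supremum of $\nu(s,2n)/n$ is $2$. Our main theorem is that the counting bound is asymptotically sharp across the whole spectrum from Latin squares to Room squares: for every $\pi\in[0,1/2]$ there are Howell designs of dimension $(1-o(1))s$ whose proportion $1-n/s$ of empty cells tends to $\pi$. The method also applies to generalized Howell designs with block size $k$. For every prime power $k$ we determine the maximum dimension exactly for an infinite family of parameters with empty cells, and when $k$ is a power of $2$ we obtain dimension $(1-o(1))s$ across half of the spectrum and at both of its ends. The special case of the conjecture in which the graph is complete remains open.
\end{abstract}

{\bf Keywords:} Howell designs, generalized Howell designs, orthogonal one-factorizations, mutually orthogonal resolutions, KM-arcs.

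{\bf MSC2020:} Primary: 05B15, 05C70; Secondary: 05B40, 51E21

\section{Introduction}

A Howell design is a pair of orthogonal one-factorizations of a regular graph, written out as a square array. As with Latin squares, once orthogonal pairs are known to exist, the next question is how large a mutually orthogonal set can be. There are at most $n-1$ mutually orthogonal Latin squares of order $n$, and it has been conjectured that the same bound holds for one-factorizations of any regular graph on $2n$ vertices. In this paper we show that it does not, and we find the asymptotically correct bound. General background may be found in~\cite{Handbook,DS92}.

\subsection{Definition and examples}\label{DefnSection}

We work with the generalized Howell designs of Abel, Bailey, Burgess, Danziger and Mendelsohn~\cite{ABBDM}, with strength $2$ and index $1$, but we allow any number of resolutions.

\begin{definition}
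Let $k,n,d\geq 2$ and $v=kn$. A {\em generalized Howell design} $\ghd_k(s,v)$ {\em of dimension $d$} consists of a set of $v$ points, a collection of $k$-sets of points called {\em blocks}, and $d$ partitions of the blocks into $s$ classes each, such that:
\begin{enumerate}
\item any two points lie together in at most one block;
\item every point lies in exactly one block of each class;
\item two classes from different partitions have at most one block in common.
\end{enumerate}
The largest $d$ for which such a design exists is denoted by $\nu_k(s,v)$.
\end{definition}

Taking two of the partitions as rows and columns gives an $s\times s$ array, which is a $\ghd_k(s,v)$ in the sense of~\cite{ABBDM}. We call $s$ the {\em side}. Each row has $n$ filled cells, so the {\em proportion of empty cells} is $1-n/s$. Since $n\leq s\leq (v-1)/(k-1)$, this proportion lies in $[0,1/k)$. Following~\cite{ABBDM}, we refer to this range as the {\em spectrum}.

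When $k=2$, the blocks are the edges of an $s$-regular graph and the partitions are mutually orthogonal one-factorizations. The design is then a {\em Howell design of dimension $d$}, or {\em Howell $d$-cube}, denoted $\HH_d(s,2n)$, and we write $\nu$ for $\nu_2$. At one end of the spectrum, an $\HH_d(n,2n)$ on the graph $K_{n,n}$ is a set of $d$ mutually orthogonal Latin squares. At the other, an $\HH_d(2n-1,2n)$ is a {\em Room $d$-cube}.

Much is known when $d$ is fixed. The existence problem for $\HH_2(s,2n)$ was solved by Stinson~\cite{Stinson} and by Anderson, Schellenberg and Stinson~\cite{ASS}. For $d=3$, Dinitz and Stinson~\cite{DS81} settled the existence of Room cubes, and further Howell cubes were constructed by Dinitz, Lamken and Warrington~\cite{DLW}. Lamken~\cite{Lamken} proved the asymptotic existence of balanced incomplete block designs with any fixed number of mutually orthogonal resolutions. For $k=3$ and $d=2$, it is shown in~\cite{ABBDM} that the attainable proportions of empty cells are dense in $[0,5/18]$.

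Far less is known about the maximum dimension. It is easy to see that $\nu(s,2n)\leq s-1$. The following stronger bound has been conjectured; see Rosa and Stinson~\cite{RS}, and also~\cite{DLW,DS92}.

\begin{conjecture}\label{Conj}
$\nu(s,2n)\leq n-1$.
\end{conjecture}

The case $s=2n-1$ is a conjecture of Gross, Mullin and Wallis~\cite{GMW}. Dimension $n-1$ is reached by three rather different infinite families: with $s=n$ a prime power, by complete sets of Latin squares; with $s=2n-1$ a prime power congruent to $3$ modulo $4$, by strong starters (see~\cite{DS92}); and with $s=2n-2$ a power of $2$, by Anderson's construction from hyperovals~\cite{Anderson}. Small cases, such as the enumeration for $(s,2n)=(8,10)$ in~\cite{SS}, also agree with the conjecture. Nevertheless, it fails on twelve points.

\begin{example}\label{Example12}
Let $H=\{0,1,2,3\}$, regarded as $\mathbb{Z}_2^2$ through binary notation. The rows below are six one-factors of the graph $K_{4,4,4}$ with parts $\{a_i\}$, $\{b_i\}$ and $\{c_i\}$, where $i\in H$.
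\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{|cccccc|}\hline
a_0b_0 & a_1b_2 & a_2c_2 & a_3c_1 & b_1c_0 & b_3c_3\\ \hline
a_0b_0 & a_1b_3 & a_2c_0 & a_3c_2 & b_1c_3 & b_2c_1\\ \hline
a_0b_0 & a_2b_3 & a_1c_1 & a_3c_0 & b_1c_2 & b_2c_3\\ \hline
a_0b_0 & a_2b_1 & a_1c_0 & a_3c_3 & b_2c_2 & b_3c_1\\ \hline
a_0b_0 & a_3b_1 & a_1c_3 & a_2c_1 & b_2c_0 & b_3c_2\\ \hline
a_0b_0 & a_3b_2 & a_1c_2 & a_2c_3 & b_1c_1 & b_3c_0\\ \hline
\end{array}
\]
\renewcommand{\arraystretch}{1.0}%
Under the maps $a_i\mapsto a_{i+g}$, $b_i\mapsto b_{i+h}$, $c_i\mapsto c_{i+g+h}$, where $g,h\in H$, each row has eight images, and these form a one-factorization. The six one-factorizations form an $\HH_6(8,12)$, whereas Conjecture~\ref{Conj} allows dimension at most $5$.

To check this, identify $H$ with $\{0,1,\alpha,\alpha+1\}\subset\F_8$, where $\alpha^3=\alpha+1$. Let $a_i$, $b_i$ and $c_i$ be the lines $x=i$, $y=i$ and $x+y=\alpha^2+i$ of $\AG(2,8)$. Every point of the plane is on none or two of these twelve lines, and in the second case it represents an edge. A line of slope $\theta\in\F_8\setminus\{0,1\}$ meets each of the twelve once, so it represents a one-factor. The table lists the lines $y=\theta x$. The maps above are translations, and since $H+\theta H=\F_8$, they carry $y=\theta x$ to all eight lines of slope $\theta$. Lines of different slopes share only one point, which gives orthogonality.
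\end{example}

We prove the following results.
\begin{itemize}
\item If $k$ is a prime power and $s=k^h$ with $h\geq 2$, then $\nu_k(s,ks-s/k)=s-k$ (Theorem~\ref{Exact}).
\item If $r\geq 2$ is a power of $2$, then $\nu(r^2,r^2+r)\geq r^2-r$. Hence no bound $\nu(s,2n)\leq cn$ holds with $c<2$ (Theorem~\ref{NearRoom}).
\item For every $\pi\in[0,1/2]$, there are Howell designs of side $s$ and dimension $(1-o(1))s$ whose proportion of empty cells tends to $\pi$. The same holds for any block size $k$ that is a power of $2$, provided that $\pi\in[0,1/(2k)]$ or $\pi=1/k$ (Theorem~\ref{Main}).
\end{itemize}
The last of these is our main result. It shows that Conjecture~\ref{Conj} fails in every part of the spectrum, and asymptotically by as much as the counting bound permits.

\subsection{GHDs and arcs in projective planes}\label{ArcSection}

A {\em KM-arc of type $t$} is a set of $q+t$ points of $\PG(2,q)$ that meets every line in $0$, $2$ or $t$ points. These sets were introduced by Korchm\'aros and Mazzocca~\cite{KM}, following work of Migliori~\cite{Migliori} on the case $t=q/2$; see~\cite{DBVdV} for an overview. Suppose that $2<t<q$. Then $q$ is even, $t$ divides $q$, and the arc is partitioned by $q/t+1$ lines that meet it in $t$ points. G\'acs and Weiner~\cite{GW} proved that these lines pass through a common point $N$.

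The idea that Anderson~\cite{Anderson} used for hyperovals can be applied to such an arc. The $2$-secants are the edges of a complete multipartite graph on the arc. There are $q-q/t$ lines through $N$ that miss the arc. On each of them, the $q$ points other than $N$ give a one-factorization, in which a one-factor consists of the $2$-secants through a point. These one-factorizations are mutually orthogonal, so
\[
\nu(q,q+t)\geq q-q/t.
\]
We have not found this consequence recorded, but the point sets behind Section~\ref{MaxSection} are not new. Those for Theorem~\ref{NearRoom} are KM-arcs from~\cite{KM}, and sets with the parameters needed for Theorem~\ref{Exact} are among the generalized KM-arcs of Csajb\'ok and Weiner~\cite{CW}. Our use of the trace map to enlarge a configuration also comes from~\cite{KM,GW}.

Since $t$ divides $q$, these arcs can give only the proportions $1/4,3/8,7/16,\ldots$ of empty cells. To reach the rest of the spectrum, we dualize and replace the lines of a plane by affine subspaces of a space of higher dimension. The main new ingredients are Theorem~\ref{Inflation}, which turns suitable families of subspaces into designs of almost maximum dimension, and Lemma~\ref{Cyclic}, which supplies such families.

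\section{Terminology}

\subsection{Packings and resolutions}

A collection of $k$-sets of points in which no pair of points occurs twice is a {\em packing}. A {\em resolution class} is a set of blocks that partitions the points, and a {\em resolution} is a partition of the blocks into resolution classes. Two resolutions are {\em orthogonal} if each class of one shares at most one block with each class of the other. Thus a GHD of dimension $d$ is a packing with $d$ mutually orthogonal resolutions. We need the usual counting bound in the following form.

\begin{lemma}\label{Upper}
If there is a $\ghd_k(s,kn)$ of dimension $d$, then
\[
d\leq s-\frac{(k-1)(s-1)}{n-1}.
\]
In particular $d\leq s-k+1$, and $d\leq s-k$ if $n<s$.
\end{lemma}

\begin{proof}
There are $sn$ blocks, and each point lies in $s$ of them. Fix a block $B$. Exactly $k(s-1)$ other blocks meet $B$, so the number of blocks disjoint from $B$ is
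\[
sn-1-k(s-1)=s(n-1)-(k-1)(s-1).
\]
Each of the $d$ classes containing $B$ contains $n-1$ of these blocks, and by orthogonality no block is counted twice. This gives the inequality. The last sentence follows because $n\leq s$ and $d$ is an integer.
\end{proof}

\subsection{Flats and arrangements}

Let $V$ be a finite-dimensional vector space over a finite field. A {\em flat} is a coset $z+W$ of a subspace $W\neq V$. We call $W$ its {\em direction}, and $\dim V-\dim W$ its {\em codimension}. Two flats, or their directions $W$ and $W'$, are {\em transverse} if $W+W'=V$. Transverse flats have different directions. If two flats are the zero sets of affine maps $f\colon V\to U$ and $f'\colon V\to U'$, and $(f,f')\colon V\to U\times U'$ is surjective, then a dimension count shows that the flats are transverse.

\begin{definition}
Let $k\geq 2$. A {\em $k$-arrangement} in $V$ is a non-empty set $\cA$ of flats such that:
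\begin{enumerate}
\item every vector of $V$ lies in either $0$ or $k$ members of $\cA$;
\item any two members of $\cA$ are disjoint or transverse.
\end{enumerate}
A vector that lies in some member of $\cA$ is {\em covered}. We write $\pi(\cA)$ for the proportion of vectors of $V$ that are not covered.
\end{definition}

The flats need not have equal dimensions, and disjoint flats need not be parallel. The twelve lines of Example~\ref{Example12} form a $2$-arrangement with $\pi(\cA)=1/4$.

\section{Construction methods}\label{ConstrSection}

\subsection{Inflation}

We now show how to pass from an arrangement to a GHD. Each flat will be replaced by many parallel flats in a larger space, and these will be the points of the design. The first step is to choose their directions.

\begin{lemma}\label{Halves}
Let $Z$ be a vector space of dimension $2m$ over $\F_q$, and let $P_1,\ldots,P_b$ be subspaces of dimension at least $m$, where $b<q$. Suppose that for each $i$ there is some $j\neq i$ with $P_i+P_j=Z$. Then there are $m$-dimensional subspaces $D_i\subseteq P_i$ such that $D_i\cap D_j=\{0\}$ whenever $i\neq j$ and $P_i+P_j=Z$.
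\end{lemma}

\begin{proof}
First consider a single pair $i\neq j$ with $P_i+P_j=Z$. Put $C=P_i\cap P_j$, and write $P_i=A_i\oplus C$ and $P_j=A_j\oplus C$, so that $Z=A_i\oplus A_j\oplus C$. We have $\dim A_i=2m-\dim P_j\leq m$, and likewise $\dim A_j\leq m$. Hence we may write $C=C_i\oplus C_j$ with $\dim C_i=m-\dim A_i$ and $\dim C_j=m-\dim A_j$. Then $A_i\oplus C_i\subseteq P_i$ and $A_j\oplus C_j\subseteq P_j$ are complementary subspaces of dimension $m$.

Now, for each $i$, take $m$ vectors of $P_i$ whose coordinates in a fixed basis of $P_i$ are independent indeterminates. For each pair $\{i,j\}$ as above, the determinant of the corresponding $2m$ vectors has degree at most $1$ in each indeterminate. By the first paragraph it is not the zero polynomial. The product of these determinants is therefore a non-zero polynomial of degree at most $b-1<q$ in each indeterminate, so it is non-zero at some point over $\F_q$. At this point, let $D_i$ be the span of the $m$ vectors in $P_i$. Every $i$ occurs in some pair, so $\dim D_i=m$, and the result follows.
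\end{proof}

\begin{theorem}[Inflation Construction]\label{Inflation}
Let $\cA$ be a $k$-arrangement in $\F_r^M$ whose flats have $b$ distinct directions. Let $m\geq M/2$ be an integer such that every flat of $\cA$ has codimension at most $m$. Let $q>b$ be a power of $r$, and put $s=q^m$. Then there is a $\ghd_k(s,v)$ of dimension
\[
d=s+1-b\,\frac{s-1}{q-1}
\]
whose proportion of empty cells is $\pi(\cA)$; that is, $v=k(1-\pi(\cA))s$.
\end{theorem}

\begin{proof}
Note that $d$ is an integer, and that $d\geq 2$ because $b\leq q-1$. Write $V=\F_r^M$ and $Z=\F_q^M\times\F_q^{2m-M}$. Let $T\colon\F_q\to\F_r$ be the trace, and define
\[
\phi\colon Z\to V,\qquad \phi(z_1,\ldots,z_{2m})=(T(z_1),\ldots,T(z_M)).
\]
This map is $\F_r$-linear and surjective.

Let $W_1,\ldots,W_b$ be the directions of $\cA$. Let $\overline{W_i}$ be the $\F_q$-span of $W_i$ in $\F_q^M$, and put $P_i=\overline{W_i}\times\F_q^{2m-M}$. For $\lambda\in\F_q$ and $w\in W_i$, applying $T$ to each coordinate of $\lambda w$ gives $T(\lambda)w$. Hence $\phi(P_i)\subseteq W_i$. The codimension of $P_i$ in $Z$ equals that of $W_i$ in $V$, so $\dim P_i\geq m$. If $W_i$ and $W_j$ are transverse, then $P_i+P_j=Z$. Since $k\geq 2$, each flat of $\cA$ meets another, so each $W_i$ is transverse to some $W_j$. By Lemma~\ref{Halves}, there are $m$-dimensional $\F_q$-subspaces $D_i$ of $Z$ such that
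\begin{equation}\label{Dprops}
\phi(D_i)\subseteq W_i,\qquad\text{and}\qquad D_i\cap D_j=\{0\}\ \text{ if $W_i$ and $W_j$ are transverse.}
\end{equation}

We first construct the packing. If $Y\in\cA$ has direction $W_i$, then by~\eqref{Dprops} the set $\phi^{-1}(Y)$ is a union of cosets of $D_i$. The points of the design are the pairs $(Y,S)$, where $Y\in\cA$ and $S$ is one of these cosets. Let $E$ be the set of $z\in Z$ for which $\phi(z)$ is covered. For $z\in E$, let $B_z$ be the set of points $(Y,S)$ with $z\in S$. Each of the $k$ flats through $\phi(z)$ contributes exactly one point to $B_z$, and the other flats contribute none, so $|B_z|=k$. The sets $B_z$ are the blocks.

Suppose that $(Y,S)$ and $(Y',S')$ are distinct points of $B_z$. Then $Y\neq Y'$, and both flats contain $\phi(z)$, so they are transverse. By~\eqref{Dprops}, $S\cap S'=\{z\}$. Thus a pair of points lies in $B_z$ for at most one $z$. In particular, the blocks $B_z$ are distinct and form a packing.

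We next construct the resolutions. Identify $Z$ with $\F_s^2$ as a vector space over $\F_q$. The $s+1$ lines of $\F_s^2$ through the origin are $m$-dimensional $\F_q$-subspaces, any two of which meet only in $0$. If such a line meets $D_i$ non-trivially, then it contains one of the $(s-1)/(q-1)$ one-dimensional $\F_q$-subspaces of $D_i$, and each of these lies on just one line. We can therefore choose $d$ lines $L_1,\ldots,L_d$ through the origin that meet every $D_i$ trivially.

Let $L$ be a coset of $L_j$. Since $Z=L_j\oplus D_i$ for every $i$, we have $|L\cap S|=1$ for every point $(Y,S)$. Moreover $S\subseteq E$. It follows that $\{B_z:z\in L\cap E\}$ is a resolution class, and that the $s$ cosets of $L_j$ give a resolution. For $j\neq j'$, a coset of $L_j$ meets a coset of $L_{j'}$ in one vector, so the corresponding classes share at most one block. Hence the $d$ resolutions are mutually orthogonal.

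Finally, the fibres of $\phi$ have equal sizes, so there are $|E|=(1-\pi(\cA))s^2$ blocks. This number also equals $sv/k$, which gives the value of $v$.
\end{proof}

For a fixed arrangement, $d/s\to 1$ as $q\to\infty$. It therefore remains to find arrangements with prescribed values of $\pi(\cA)$.

\subsection{Cyclic arrangements}

When $r$ is even, the lines $y=ux+u^2$ for $u\in\F_r$, together with $x=0$, cover each point of $\AG(2,r)$ zero or two times; with the line at infinity they form a dual hyperoval. The next construction links $\ell$ planes in a cycle. The effect is that the coefficient $x$ in the quadratic equation for $u$ is replaced by a product of $\ell$ variables, and we can control how often this product vanishes.

\begin{lemma}\label{Cyclic}
Let $r\geq 2$ be a power of $2$, and let $\ell\geq 1$. There is a $2$-arrangement $\cA$ of $\ell$-dimensional flats in $\F_r^{2\ell}$, with $r^\ell+1$ directions, such that
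\[
\pi(\cA)=\frac12\left(1-\frac1r\right)^{\ell}.
\]
\end{lemma}

\begin{proof}
Write vectors as $(x,y)$ with $x,y\in\F_r^\ell$. For $u=(u_1,\ldots,u_\ell)\in\F_r^\ell$, put $u_{\ell+1}=u_1^2$ and define
\[
Y_u=\{(x,y): y_i=u_ix_i+u_{i+1}\text{ for }1\leq i\leq\ell\}.
\]
Let $\cA$ consist of the flats $Y_u$, together with the {\em vertical} flats $\{a\}\times\F_r^\ell$ for all $a\in\F_r^\ell$ with $a_1a_2\cdots a_\ell=0$. The direction of $Y_u$ is given by the equations $y_i=u_ix_i$, so there are $r^\ell+1$ directions in all.

The vertical flats are pairwise disjoint, and each is transverse to every $Y_u$. Suppose that $Y_u$ meets $Y_{u'}$. If $u_i=u'_i$ for some $i\leq\ell$, then the $i$th equation gives $u_{i+1}=u'_{i+1}$. Also, $u_{\ell+1}=u'_{\ell+1}$ implies $u_1=u'_1$, since squaring is injective. Going around the cycle, we see that agreement in one coordinate forces $u=u'$. So if $u\neq u'$, then $u_i\neq u'_i$ for all $i$. The two directions then meet only in $0$, and the flats are transverse.

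Now fix $(x,y)$. The condition $(x,y)\in Y_u$ says that $u_{i+1}=x_iu_i+y_i$ for $1\leq i\leq \ell$. The first $\ell-1$ of these equations determine $u_2,\ldots,u_\ell$ from $u_1$, and the last becomes
\begin{equation}\label{Quadratic}
u_1^2+Pu_1=Q,\qquad\text{where}\quad P=\prod_{i=1}^{\ell}x_i,\quad Q=\sum_{i=1}^{\ell}y_i\prod_{j=i+1}^{\ell}x_j.
\end{equation}
If $P=0$, then~\eqref{Quadratic} has one solution and $(x,y)$ lies in one vertical flat, so it lies in two members of $\cA$. If $P\neq 0$, then $(x,y)$ lies in no vertical flat. In this case $t\mapsto t^2+Pt$ is additive with kernel $\{0,P\}$, so~\eqref{Quadratic} has two solutions for half of the values of $Q$ and none for the other half. Thus $\cA$ is a $2$-arrangement.

When $y_\ell$ varies and the other coordinates are fixed, $Q$ takes each value once. Hence exactly half of the vectors with $P\neq 0$ are uncovered. The proportion of vectors with $P\neq0$ is $(1-1/r)^\ell$.
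\end{proof}

\subsection{Arrangements with larger block size}

The construction in this subsection is needed only for $k\geq 4$ in Theorem~\ref{Main}.

\begin{definition}\label{SeedDef}
Let $A$ and $U$ be non-zero finite vector spaces over $\F_2$. A {\em seed} assigns to each $x\in A$ a linear map $G_x\colon U\to U$ and a vector $g_x\in U$, both depending affinely on $x$, such that:
\begin{enumerate}
\item for each non-zero $u\in U$, the map $x\mapsto G_xu$ from $A$ to $U$ is either surjective or never zero;
\item if $G_x$ is singular, then its image is a hyperplane of $U$ that does not contain $g_x$.
\end{enumerate}
The {\em density} of the seed is the proportion of $x\in A$ for which $G_x$ is singular.
\end{definition}

\begin{lemma}\label{SeedLemma}
Let $k=2^e$, where $e\geq 1$. If there is a seed of density $\sigma$, then there is a $k$-arrangement $\cA$ over $\F_2$ with $\pi(\cA)=\sigma/k$.
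\end{lemma}

\begin{proof}
Let $V=A\times U^e$. For $u\in U$ and non-zero $c\in\F_2^e$, let $Y_{u,c}$ be the zero set of the surjective affine map
\[
f_{u,c}\colon V\to U,\qquad f_{u,c}(x,y_1,\ldots,y_e)=G_xu+g_x+\sum_{i=1}^e c_iy_i.
\]
Let $\cA$ consist of these flats and the vertical flats $\{a\}\times U^e$ for which $G_a$ is invertible.

The vertical flats are pairwise disjoint. Each is transverse to every $Y_{u,c}$, because $f_{u,c}$ remains surjective when $x$ is fixed. If $c\neq c'$, then $c$ and $c'$ are linearly independent over $\F_2$. So $(f_{u,c},f_{u',c'})$ is surjective, and $Y_{u,c}$ and $Y_{u',c'}$ are transverse. Lastly, suppose that $Y_{u,c}$ meets $Y_{u',c}$, where $u\neq u'$. Then $f_{u,c}+f_{u',c}=G_x(u+u')$ vanishes for some $x$, so it is a surjective function of $x$. We can thus prescribe $f_{u,c}+f_{u',c}$ by choosing $x$, and then prescribe $f_{u,c}$ by choosing the $y_i$. Hence these two flats are also transverse.

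Now fix $(x,y_1,\ldots,y_e)$. If $G_x$ is invertible, this vector lies in one vertical flat and in one $Y_{u,c}$ for each of the $k-1$ choices of $c$. If $G_x$ is singular, let $\lambda\colon U\to\F_2$ be the linear map whose kernel is the image of $G_x$, so that $\lambda(g_x)=1$. For a given $c$, the vector lies in two of the $Y_{u,c}$ if $\sum_i c_i\lambda(y_i)=1$, and in none otherwise. If some $\lambda(y_i)$ is non-zero, this equation holds for $k/2$ values of $c$, and the vector lies in $k$ flats. If every $\lambda(y_i)$ is zero, the vector is uncovered. For each singular $G_x$, this last case accounts for a proportion $1/k$ of the choices of $(y_1,\ldots,y_e)$.
\end{proof}

\section{GHDs of maximum and nearly maximum dimension}\label{MaxSection}

\subsection{The value of $\nu_k(s,ks-s/k)$}

Our first application gives designs that attain the bound of Lemma~\ref{Upper}.

\begin{theorem}\label{Exact}
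Let $k$ be a prime power, and let $s=k^h$ with $h\geq 2$. Then
\[
\nu_k(s,ks-s/k)=s-k.
\]
\end{theorem}

\begin{proof}
Here $n=s-s/k^2<s$, so the upper bound follows from Lemma~\ref{Upper}. For the lower bound, let $\cA$ be the set of lines of $\AG(2,k)$ that miss the origin. Every other point lies on exactly $k$ of them, and two distinct lines that meet are transverse. So $\cA$ is a $k$-arrangement with $k+1$ directions and $\pi(\cA)=1/k^2$. Apply Theorem~\ref{Inflation} with $r=k$, $m=1$ and $q=s$, noting that $s\geq k^2>k+1$. The resulting design has $ks-s/k$ points and dimension $s+1-(k+1)$.
\end{proof}

\begin{corollary}
For all $h\geq 2$,
\[
\nu(2^h,3\cdot 2^{h-1})=2^h-2\qquad\text{and}\qquad \nu_3(3^h,8\cdot 3^{h-1})=3^h-3.
\]
The first family contradicts Conjecture~\ref{Conj} for every $h\geq 3$.
\end{corollary}

For instance, $\nu(8,12)=6$ and $\nu(16,24)=14$. With block size three, the parameters $\ghd_3(9,24)$ considered in~\cite{ABBDM} admit six mutually orthogonal resolutions, but not seven.

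\subsection{Howell designs on nearly complete graphs}

The gap between the bounds $n-1$ and $s-1$ is widest when the graph is almost complete.

\begin{theorem}\label{NearRoom}
Let $r\geq 2$ be a power of $2$, and let $s=r^h$ with $h\geq 2$. Then
\[
s-r\leq\nu(s,s+s/r)\leq s-2.
\]
Consequently, the supremum of $d/n$ over all Howell designs $\HH_d(s,2n)$ is $2$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{Upper}. Lemma~\ref{Cyclic} with $\ell=1$ gives a $2$-arrangement of lines in $\F_r^2$ with $r+1$ directions and $2(1-\pi(\cA))=1+1/r$. Theorem~\ref{Inflation} with $m=1$ and $q=s$ now gives the lower bound.

For $h=2$ we obtain $d=r^2-r$ and $2n=r^2+r$, so $d/n=2(r-1)/(r+1)$, which tends to $2$. On the other hand, every $\HH_d(s,2n)$ has $d<s<2n$.
\end{proof}

\section{GHDs of large dimension across the spectrum}\label{Spectrum}

In this section we let the proportion of empty cells vary freely. For block size $2$, the arrangements of Lemma~\ref{Cyclic} are all that we need. The smallest case that does not lie in a plane is the following.

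\begin{example}
Take $r=\ell=2$ in Lemma~\ref{Cyclic}. The arrangement consists of seven planes of $\AG(4,2)$, with five directions. The only uncovered vectors $(x_1,x_2,y_1,y_2)$ are $(1,1,0,1)$ and $(1,1,1,0)$, so $\pi(\cA)=1/8$. By Theorem~\ref{Inflation} with $m=2$,
\[
\nu(q^2,7q^2/4)\geq q^2-5q-4
\]
whenever $q\geq 8$ is a power of $2$. This exceeds the conjectured bound for $q\geq 64$.
\end{example}

For larger block sizes we use two families of seeds. The first comes from the dual hyperoval, and the second from a cycle like that in Lemma~\ref{Cyclic}.

\begin{lemma}\label{Seed1}
For every $a\geq 1$, there is a seed of density $1-2^{-a}$.
\end{lemma}

\begin{proof}
Let $A=U=\F_{2^a}$, and choose $\gamma\in\F_{2^a}$ not of the form $t^2+t$. Put $G_xu=xu+u^2$ and $g_x=\gamma x^2$. Both are affine in $x$ over $\F_2$, and $x\mapsto G_xu$ is surjective for $u\neq 0$. The map $G_0$ is invertible. For $x\neq 0$, the image of $G_x$ is the hyperplane $\{x^2(t^2+t):t\in\F_{2^a}\}$, which does not contain $g_x$.
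\end{proof}

\begin{lemma}\label{Seed2}
For all $a,\ell\geq 1$, there is a seed of density $\frac12(1-2^{-a})^\ell$.
\end{lemma}

\begin{proof}
Let $U=U_0\oplus U_1\oplus\cdots\oplus U_\ell$, where $U_0=\F_2$ and $U_i=\F_2^a$ for $1\leq i\leq\ell$. Read subscripts modulo $\ell+1$. Let $A$ be the space of all tuples $x=(x_0,\ldots,x_\ell)$ of linear maps $x_i\colon U_i\to U_{i+1}$. Define
\[
(G_xu)_{i+1}=u_{i+1}+x_iu_i\quad(0\leq i\leq\ell),\qquad g_x=(1,0,\ldots,0).
\]

Let $u\neq 0$. If every $u_i$ is non-zero, then the vectors $x_iu_i$ can be chosen freely and independently, so $x\mapsto G_xu$ is surjective. Otherwise there is an $i$ with $u_i=0$ and $u_{i+1}\neq 0$, and then $(G_xu)_{i+1}\neq 0$ for all $x$. This proves condition~1 of Definition~\ref{SeedDef}.

The composite $p=x_\ell\cdots x_1x_0$ maps $U_0$ to itself, so we may regard it as an element of $\F_2$. The components of $G_xu$ in $U_1,\ldots,U_\ell$ all vanish if and only if $u_i=x_{i-1}\cdots x_0u_0$ for $1\leq i\leq\ell$. In that case the component in $U_0$ is $(1+p)u_0$. Hence $G_x$ is invertible if $p=0$. If $p=1$, its kernel is one-dimensional and its image does not contain $g_x$. This proves condition~2.

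To find the density, choose the $x_i$ independently and uniformly at random, and apply them in turn to $1\in U_0$. As long as the current vector is non-zero, its image is uniformly distributed. So $p=1$ with probability $\frac12(1-2^{-a})^\ell$.
\end{proof}

We can now prove the main theorem. Put
\[
I_2=\left[0,\tfrac12\right],\qquad\text{and}\qquad I_k=\left[0,\tfrac1{2k}\right]\cup\left\{\tfrac1k\right\}\quad\text{for }k=4,8,16,\ldots.
\]

\begin{theorem}\label{Main}
Let $k\geq 2$ be a power of $2$, and let $\varepsilon>0$. There is a constant $C=C(k,\varepsilon)$ with the following property. For all integers $h,m\geq C$ and every $\pi\in I_k$, there exists a $\ghd_k(s,v)$ of side $s=2^{hm}$ and dimension greater than $(1-\varepsilon)s$, whose proportion $\pi_0$ of empty cells satisfies $|\pi-\pi_0|<\varepsilon$.
\end{theorem}

\begin{proof}
Choose $a\geq 1$ with $2^{-a}<\varepsilon$, and put $\tau_\ell=(1-2^{-a})^\ell$. The sequence $1,\tau_1,\tau_2,\ldots$ decreases to $0$ in steps smaller than $\varepsilon$. So there is an $\ell_0$ such that every element of $[0,1]$ is at distance less than $\varepsilon$ from one of $\tau_1,\ldots,\tau_{\ell_0}$.

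If $k=2$, Lemma~\ref{Cyclic} with $r=2^a$ gives $2$-arrangements with $\pi(\cA)=\tau_\ell/2$ for $1\leq\ell\leq\ell_0$. They remain $2$-arrangements when the scalars are restricted to $\F_2$. If $k\geq 4$, Lemmas~\ref{SeedLemma}, \ref{Seed1} and~\ref{Seed2} give $k$-arrangements over $\F_2$ with $\pi(\cA)=\tau_1/k$ and with $\pi(\cA)=\tau_\ell/(2k)$ for $1\leq\ell\leq\ell_0$. In either case we have a finite list of $k$-arrangements over $\F_2$ such that every $\pi\in I_k$ satisfies $|\pi-\pi(\cA)|<\varepsilon$ for some $\cA$ in the list.

Choose $C$ so that each arrangement in the list lies in a space of dimension at most $C$ over $\F_2$, and so that its number $b$ of directions satisfies $b<\min\{1,\varepsilon\}(2^C-1)$. For $h,m\geq C$, Theorem~\ref{Inflation} applies to each of them with $r=2$ and $q=2^h$. It gives a design of side $s=2^{hm}$ with $\pi_0=\pi(\cA)$ and dimension
\[
s+1-b\,\frac{s-1}{q-1}>s-\varepsilon s.\qedhere
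\]
\end{proof}

The exponents $hm$ in Theorem~\ref{Main} include all large multiples of every prime $p\geq C$, so they form a set of natural density $1$. Thus, for almost all sides that are powers of $2$, Howell designs of almost maximum dimension occur throughout the spectrum at once.

If $k=2$, $\pi>0$ and $\varepsilon<\pi/2$, then the designs in Theorem~\ref{Main} have $d>(1-\varepsilon)s>n$, so they are counterexamples to Conjecture~\ref{Conj}. Combining the theorem with Lemma~\ref{Upper} gives the following.

\begin{corollary}\label{Sharp}
For every $\rho\in[1,2]$, there is a sequence of pairs $(s,n)$ with $n\to\infty$ along which
\[
\frac{s}{n}\to\rho\qquad\text{and}\qquad\frac{\nu(s,2n)}{s}\to 1.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Main} with $k=2$ and $\pi=1-1/\rho$, letting $\varepsilon\to 0$ and $h,m\to\infty$. The matching upper bound is Lemma~\ref{Upper}.
\end{proof}

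\section{Conclusion}

Conjecture~\ref{Conj} predicted that the dimension of a Howell design is limited by half the number of points. Corollary~\ref{Sharp} shows that the true limit is the side: the bound $\nu(s,2n)\leq s-1$ cannot be improved by a constant factor on any interval of values of $s/n$. For every prime power block size, Theorem~\ref{Exact} gives an infinite family with empty cells for which the counting bound is exact.

We have not settled the conjecture of Gross, Mullin and Wallis for complete graphs, and Theorem~\ref{Inflation} cannot do so. If a design from that theorem has $\omega$ points, any two of which lie in a block, then their subspaces $D_i$ and the lines $L_1,\ldots,L_d$ meet pairwise in $0$. Counting non-zero vectors gives $d+\omega\leq s+1$, whereas a complete graph would have $\omega=s+1$. However, Theorem~\ref{NearRoom} shows that a proof of their conjecture would have to distinguish $K_{2n}$ from regular graphs whose complements have degree less than $\sqrt{2n}$.

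Several other questions remain. All of our counterexamples to Conjecture~\ref{Conj} have side a power of $2$, and it would be interesting to know whether there is one of odd side. For $k=4,8,\ldots$, seeds with densities dense in $[1/2,1]$ would extend Theorem~\ref{Main} to the whole spectrum. For block size three, Theorem~\ref{Exact} gives designs of maximum dimension with proportion $1/9$ of empty cells, but we do not know whether the values of $\pi(\cA)$ for $3$-arrangements are dense in any interval. Finally, we do not know whether a $k$-arrangement with $\pi(\cA)>0$ exists when $k$ is not a prime power.

\end{document}
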